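# The Ideal Conductor Limit for General Ionic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

A classical Coulomb system $S$ is placed near a macroscopic body made of hard-core ions and molecules, in $d\ge3$ dimensions. Jancovici and Téllez showed that the body acts on $S$ as an ideal conductor, provided that it obeys macroscopic electrostatics and that its potential has Gaussian fluctuations. This paper derives both properties from the Boltzmann weight, for any temperature, any fugacities and any Lipschitz shape, without charge symmetry and without any assumption on the phase. The potential always agrees with macroscopic electrostatics up to terms of order $k_BT/e$, where $e$ is an ionic charge. It is asymptotically the sum of a universal Gaussian field and an independent patch potential. For most values of a weak applied field the patch potential does not fluctuate, and the partition function, the correlations and the forces then take the predicted form. An example shows that the restriction to most fields cannot be removed.

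## 1. Introduction

An electrode is usually represented by a surface on which the electric potential is fixed, although a real electrode is made of fluctuating charges. Jancovici and Téllez [1] compared the two descriptions. They found that a neighbouring Coulomb system $S$ has the same statistics in both, while the potential correlations differ by a universal kernel $G^*$. Their argument has two inputs. The response of the electrode is taken from macroscopic electrostatics [2], as in the usual derivations of sum rules [3], and its potential is taken to be Gaussian.

These inputs have been justified only in special situations. Lieb and Lebowitz [4] obtained the electrostatic energy of a charged body when it is as large as the bulk free energy. Screening has been proved at weak coupling [5, 6], including the surface effects for two species in a ball [7]. Gaussian fluctuations are known for the two-dimensional one-component plasma [8–10]. For that plasma in $d\ge3$, the central limit theorem of [11] concerns the bulk. It is conditional on the absence of a phase transition and on an unproved error estimate for the free energy.

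The purpose of this paper is to do without both inputs for general classical ionic matter in $d\ge3$. The body has a size $L\to\infty$, at fixed temperature and fugacities. It may be a dilute electrolyte, a molten salt or a crystal. We prove three results.

* The potential differs from the one given by macroscopic electrostatics by terms of order $k_BT/e$ at most, everywhere, including the surface [equation (3.7)].
* On the much finer scale of its thermal fluctuations, the potential is the sum of a Gaussian field of covariance $G^*$ and an independent remainder, which we call the patch potential [equation (3.23)].
* Apply a random external potential which varies on the scale $L$, with an amplitude that diverges arbitrarily slowly in units of $k_BT/e$. Its field vanishes on the molecular scale. With probability tending to one, the patch potential no longer fluctuates, and the conclusions of [1] for a grounded conductor hold, with the average potential of the body as a static external field [equations (3.28)–(3.34)].

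Several of the tools have antecedents. Subharmonicity and exponential moments of the potential have been used for the one-component plasma by Thoma [12] and by Cohen and Hernández [13]. Lower bounds on variances by insertion of particles go back to Ginibre [14] (see also [15]). The characterization of a Gaussian law by integration by parts is Stein's [16]. The use of a random field to suppress the fluctuations due to phase coexistence comes from the theory of disordered systems [17, 18].

Section 2 gives an example in which the predictions of [1] fail in zero field. Section 3 treats the general case and does not depend on section 2.

## 2. A simple three-dimensional example

### *2.1. The model*

We set $k_BT=1$. A ball of radius $L$ contains hard spheres of charges $\pm e$, with equal fugacities, in the grand canonical ensemble. They are dissolved in a medium which has two states $s=\pm1$ of equal a priori weight. The solvation energy is $-svQ$, where $Q$ is the total charge and $v>0$. This is a caricature of a solvent at phase coexistence, with a Galvani potential difference $2v$ between the phases. We look at the potential $\Phi_{\rm c}$ created by the ions at distance $2L$ from the centre. Its average vanishes by symmetry.

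### *2.2. The ideal conductor approach*

According to [1] and to Kelvin's image formula, $\Phi_{\rm c}$ should be Gaussian, and a test charge $q$ at that point should feel its image:

$$\langle\Phi_{\rm c}^2\rangle\sim\frac1{3L},\qquad \ln\langle\exp(-q\Phi_{\rm c})\rangle\sim\frac{q^2}{6L}.\tag{2.1}$$

The image energy is of order one when $q$ is of order $L^{1/2}$.

### *2.3. The microscopic approach*

For a given $s$, the ions form a plain hard-sphere system in the uniform potential $-sv$, which can be produced by a surrounding charged shell. Macroscopic electrostatics gives $\Phi_{\rm c}=sv/2$. By (3.7) below, applied to the plain system, the true average at given $s$ differs from this value by at most a constant $K$ independent of $v$, when $L$ is large.

Choose $v>2K$. The two states are equally probable, and Jensen's inequality in each of them gives

$$\langle\Phi_{\rm c}^2\rangle\ge(v/2-K)^2,\qquad \ln\langle\exp(-q\Phi_{\rm c})\rangle\ge|q|(v/2-K)-\ln2.\tag{2.2}$$

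Thus the variance in (2.1) is too small by a factor of order $L$ at least, and the attraction of a charge $q\sim L^{1/2}$ is unbounded. The example satisfies all the hypotheses of section 3. Under these hypotheses, therefore, no statement like (2.1) can hold for every applied field.

## 3. General case

The Coulomb potential is $G_0({\bf x})=|{\bf x}|^{2-d}$, with $\Delta G_0=-\mu_d\delta$. Kernels are regarded as operators, and $(f,g)=\int fg$. We keep $k_BT=1$ and take the molecular size as the unit of length.

Let $C$ be a bounded open set with a Lipschitz boundary. It may have edges, corners, cavities and several components. Let $B$ be a fixed ball containing $\bar C$. The body occupies $LC$. Microscopic positions are called ${\bf x}$, and macroscopic ones ${\bf r}={\bf x}/L$. We write $G_{\rm D}$ for the Dirichlet Green function of the complement of $\bar C$, extended by zero, and put $G^*=G_0-G_{\rm D}$. This is the covariance predicted in [1]. It equals $G_0$ when one of its arguments is in $C$, and it is minus the image potential when both are outside.

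There are finitely many species of molecules. At least one has a positive charge $e$, and at least one has a negative charge. A molecule $m$ has a centre ${\bf x}\in LC$ and an internal variable $\theta$ (species and orientation). This variable is distributed according to a probability measure $d\theta$ which gives a positive weight to each species. The charge density of a molecule is bounded and vanishes beyond distance 1 from its centre. Point charges inside hard cores are included, since by Newton's theorem they can be replaced by small charged balls.

The hard cores forbid certain pairs of molecules. They forbid all pairs whose centres are closer than some $a>0$, and no pair whose centres are at distance 1 or more. All other non-Coulomb energies, including the chemical potentials, are collected in a function $U(\omega)$ of the configuration $\omega$. We assume only that, for some constant $b$ and all allowed configurations,

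$$\begin{aligned}|U(\omega\cup m)-U(\omega)|&\le b,\\ |U(\omega\cup m\cup m')-U(\omega\cup m)-U(\omega\cup m')+U(\omega)|&\le b\,|{\bf x}-{\bf x}'|^{1-d}.\end{aligned}\tag{3.1}$$

This covers van der Waals forces, bounded many-body forces of finite range and bounded wall potentials. The function $U$ may depend on $L$. It may also depend on an extra variable $s$ with any a priori law, as in section 2, provided that (3.1) holds for each $s$.

An applied field is produced by a fixed charge density $\eta({\bf x})=L^{-2}\xi({\bf x}/L)$, with $\xi$ bounded and supported in $B$. Its potential is $G_0\xi({\bf r})$. If $\rho$ is the charge density of the molecules, the energy is

$$H=U+\tfrac12\big(\rho+\eta,\,G_0(\rho+\eta)\big).\tag{3.2}$$

The body is grounded, which means that the ensemble is grand canonical. Averages $\langle\ldots\rangle$ are taken with the weight $\exp(-H)$ on allowed configurations, relative to the reference measure $\sum_n\frac1{n!}\prod_{i=1}^n d{\bf x}_i\,d\theta_i$.

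The boundary Hölder estimate for Lipschitz domains [19, section 8.10] provides $\alpha\in(0,1]$ such that

$$|G_{\rm D}\xi({\bf r})|\le c\,\|\xi\|_\infty\,{\rm dist}({\bf r},C)^\alpha.\tag{3.3}$$

We fix $0<\gamma<\alpha$ and call $\xi$ *admissible* if

$$\|\xi\|_\infty\le3L^\gamma.\tag{3.4}$$

All estimates below are for large $L$. The constants $c$ and the terms $o(1)$ are uniform in the admissible $\xi$, and in $U$ for given $b$.

The potential created by the molecules is $\Phi_{\rm c}=G_0\rho$, and the total potential is $\Phi=G_0(\rho+\eta)$. The deviation from macroscopic electrostatics is

$$\Psi({\bf x})=\Phi({\bf x})-G_{\rm D}\xi({\bf r})=\Phi_{\rm c}({\bf x})+G^*\xi({\bf r}).\tag{3.5}$$

For a bounded function $g$ supported in $B$, the potential on the thermal scale is

$$X_g=\ell\int g({\bf r})\,\Phi_{\rm c}(L{\bf r})\,d{\bf r},\qquad \ell=L^{(d-2)/2}.\tag{3.6}$$

Replacing $\xi$ by $\xi+g/\ell$ multiplies the Boltzmann weight by $\exp(-X_g)$, up to a constant factor.

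### *3.1. The size of the potential*

We first show that *for every $\lambda>0$ there is a constant $K_\lambda$ such that*

$$\langle\exp(\lambda|\Psi({\bf x})|)\rangle\le K_\lambda\qquad\text{for all }{\bf x}\in\mathbb R^d.\tag{3.7}$$

It is enough to work at fixed $s$ and to bound $M=\sup_{\bf x}\langle\exp(\lambda\Psi({\bf x}))\rangle$. The other sign is treated in the same way. The hard cores give $|\Delta\Phi|\le A$ for a constant $A$, and $M$ is finite for each $L$.

Let ${\bf x}$ be within distance 1 of $LC$, and let $B_r$ be the ball of radius $r$ around ${\bf x}$. Let $R$ be a large integer, to be chosen independently of $L$. By (3.3) and (3.4), for large $L$ we have $|\Phi-\Psi|\le1$ on $B_{2R+1}$ and $R\|\eta\|_\infty\le1$. Call $E$ the event that $\Phi\le\Phi({\bf x})+R$ throughout $B_{2R}$.

a) *Outside $E$.* There is a point ${\bf y}\in B_{2R}$ with $\Phi({\bf y})>\Phi({\bf x})+R$. Since $|\Delta\Phi|\le A$, the value $\Phi({\bf y})$ exceeds the mean of $\Phi$ over the unit ball around ${\bf y}$ by at most $A$. By Jensen's inequality, $\exp(\lambda\Phi({\bf y}))$ is then at most $(2R+1)^d\exp(\lambda A)$ times the mean of $\exp(\lambda\Phi)$ over $B_{2R+1}$. Hence, for large $R$,

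$$\langle 1_{E^c}\exp(\lambda\Psi({\bf x}))\rangle\le(2R+1)^d\exp[\lambda(A+2-R)]\,M\le M/2.\tag{3.8}$$

b) *On $E$, the charge around ${\bf x}$ is not very negative.* The boundary being Lipschitz, $B_r\cap LC$ contains a ball of radius proportional to $r$, for $r_0\le r\le R$ with $r_0$ a constant. In that ball we arrange a number of order $r^d$ of unit cubes, at distance at least 1 from one another and from $\partial B_r$. Putting one negative ion in each cube gives a set $\mathcal N_r$ of fillings of $B_r$. They are compatible with any exterior configuration, and their charge is at most $-2\epsilon r^d$, with $\epsilon>0$ independent of $R$. The reference measure of $\mathcal N_r$ is bounded below by a positive constant depending on $R$.

Let $q(r)$ be the charge of the molecules centred in $B_r$, and let $Q(r)=\int_{B_r}(\rho+\eta)$. For $1\le r\le r'\le r+1$ and $r\le R$ we have $|Q(r')-q(r)|\le cr^{d-1}$. Also $|Q(r)|\le cr^d$. By Gauss's theorem, the mean of $\Phi$ on $\partial B_R$ is

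$$\Phi({\bf x})-(d-2)\int_0^RQ(r)\,r^{1-d}\,dr.\tag{3.9}$$

Suppose that $q(r)<-\epsilon r^d$ for all integers $r\in[\delta R,R]$. The integral is then at most $(c+\epsilon)(\delta R+1)^2-\epsilon R^2/2+cR$. We fix $\delta$ so small that this is less than $-\epsilon R^2/4$ for large $R$. Then (3.9) exceeds $\Phi({\bf x})+R$, which is impossible on $E$. So on $E$ there is an integer $r\in[\delta R,R]$ with $q(r)\ge-\epsilon r^d$.

c) *On $E$, a large potential is improbable.* The function $\Phi({\bf x})+R-\Phi$ is non-negative on $B_{2R}$, equals $R$ at the centre and has a bounded Laplacian. It differs by at most $cR^2$ from the harmonic function with the same boundary values. Harnack's inequality therefore gives $|\Phi-\Phi({\bf x})|\le c_R$ on $B_{R+1}$, where $c_R$ denotes constants depending on $R$.

Take $r$ as in b), and replace the content of $B_r$ by any element of $\mathcal N_r$. This changes $\omega$ into some $\omega'$ and lowers the charge by at least $\epsilon(\delta R)^d$, which exceeds $\lambda$ for large $R$. If $\Phi({\bf x})\ge0$, equations (3.1) and (3.2) give

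$$\exp[\lambda\Phi({\bf x})-H(\omega)]\le\exp[c_R-H(\omega')].\tag{3.10}$$

We average (3.10) over $\mathcal N_r$. We then integrate over the old content of $B_r$, whose reference measure has mass at most $\exp|B_R|$, and over the exterior configuration. Summing over $r$ gives $\langle1_E\exp(\lambda\Psi({\bf x}))\rangle\le c_R$.

Together with (3.8), this shows that $\langle\exp(\lambda\Psi)\rangle\le c_R+M/2$ within distance 1 of $LC$. Elsewhere $\Psi$ is harmonic, so $\langle\exp(\lambda\Psi)\rangle$ is subharmonic, and it tends to 1 at infinity. The maximum principle gives $M\le\max(1,c_R+M/2)$, which proves (3.7).

The mean value argument in a) extends (3.7) to the supremum of $|\Psi|$ over a ball of fixed radius. Also $|\langle\Psi\rangle|\le K$ for a constant $K$. The free energy $F$ satisfies $dF(t\xi)/dt=(\eta,\langle\Phi\rangle_{t\xi})$, and integration over $t\in[0,1]$ yields

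$$\big|F(\xi)-F(0)-\tfrac12L^{d-2}(\xi,G_{\rm D}\xi)\big|\le KL^{d-2}\|\xi\|_1.\tag{3.11}$$

Thus, for applied potentials of amplitude $V\gg1$, the free energy is that of an ideal conductor with a relative error of order $1/V$.

### *3.2. The universal part of the fluctuations*

We now construct the Gaussian part of $X_g$ explicitly. Consider the *cells* of radius 2 around the points ${\bf x}_j\in10\,\mathbb Z^d$ lying well inside $LC$. Let $\omega_j$ be the set of molecules centred in cell $j$, and let $p_j(\omega_j)$ be its conditional probability density given everything else, including $s$.

Two probability laws for the content of a cell are compatible with every exterior configuration. Under $\nu^0$ the cell is empty. Under $\nu^1$ it contains a single ion of charge $e$, with its centre uniformly distributed within distance 1 of ${\bf x}_j$. Let $n_j$ be the density of $(\nu^1-\nu^0)/e$ relative to the reference measure, and define

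$$Y_j=n_j(\omega_j)/p_j(\omega_j).\tag{3.12}$$

For any observable $Z$, let $\delta_j^0Z$ and $\delta_j^1Z$ be its changes when $\omega_j$ is replaced by an independent sample from $\nu^0$ or $\nu^1$. Then

$$\langle Y_jZ\rangle=e^{-1}\langle\delta^1_jZ-\delta^0_jZ\rangle.\tag{3.13}$$

In particular, $Y_j$ has zero conditional average. The energy of any allowed content of the cell is bounded in modulus by $c(1+S_j)$, where $S_j$ is the maximum of $|\Phi|$ within distance 3 of ${\bf x}_j$. Hence $1/p_j\le\exp[c(1+S_j)]$. Since $\Phi=\Psi$ there, section 3.1 shows that all moments of $Y_j$ are bounded.

Take two different cells, and put $r_{jk}=|{\bf x}_j-{\bf x}_k|$ and $G_{jk}=r_{jk}^{2-d}$. Fix everything outside these two cells. By (3.1), their contents $\chi$ and $\chi'$, of charges $q(\chi)$ and $q(\chi')$, have the interaction energy

$$I(\chi,\chi')=q(\chi)q(\chi')G_{jk}+O(r_{jk}^{1-d}).\tag{3.14}$$

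Their joint density $p(\chi,\chi')$ is a product density multiplied by $\exp(-I)$. With $p(\chi)$ and $p(\chi')$ the marginal densities, it follows that

$$\frac{p(\chi)p(\chi')}{p(\chi,\chi')}=\exp\big[I(\chi,\chi')+u(\chi)+u'(\chi')\big],$$

where $u$ and $u'$ are $O(G_{jk})$. The conditional average of $Y_jY_k$ is the integral of this ratio against $n_j(\chi)n_k(\chi')$. We expand the exponential. The terms $1$, $u$ and $u'$ drop out, because $n_j$ and $n_k$ have zero integral. Moreover $G_{jk}^2\le r_{jk}^{1-d}$ for $d\ge3$. Therefore

$$\langle Y_jY_k\rangle=G_{jk}+O(r_{jk}^{1-d}).\tag{3.15}$$

The leading term does not depend on the state of the body.

For $\sigma\in C_c^\infty(C)$, put

$$Y_\sigma=\sum_ja_jY_j,\qquad a_j=10^d\,\ell L^{-d}\sigma({\bf x}_j/L).\tag{3.16}$$

We have $\sum a_j^2=O(L^{-2})$ and $\sum_{j\ne k}|a_ja_k|r_{jk}^{1-d}=O(L^{-1})$. Using (3.13) and (3.15), we find

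$$\langle Y_\sigma^2\rangle=(\sigma,G_0\sigma)+o(1),\qquad\langle Y_\sigma X_g\rangle=(\sigma,G_0g)+o(1)\|g\|_2.\tag{3.17}$$

The last error is uniform in $g$. Indeed, (3.13) gives $\langle Y_\sigma X_g\rangle=(\sigma_L,G_0g)$ with bounded functions $\sigma_L$ converging weakly to $\sigma$, and $G_0$ is compact on $L^2(B)$.

In the Hilbert space of potentials of finite energy, the orthogonal complement of the potentials $G_0\sigma$ consists of those which vanish almost everywhere in $C$. For a Lipschitz boundary, this is the Dirichlet space of the complement of $\bar C$, and the projection of $G_0g$ on it is $G_{\rm D}g$. Hence $G^*g$ is a limit of potentials $G_0\sigma$, and

$$(g,G^*g)=\sup_\sigma\,[2(\sigma,G_0g)-(\sigma,G_0\sigma)].\tag{3.18}$$

By compactness, finitely many functions $\sigma$ realize this supremum to any given accuracy for all $g$ with $\|g\|_2=1$. Since the variance of $X_g-Y_\sigma$ is non-negative, (3.17) and (3.18) give

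$$D(\xi,g):={\rm Var}\,X_g-(g,G^*g)\ge-\epsilon_L\|g\|_2^2,\qquad 0\le\epsilon_L\to0.\tag{3.19}$$

Thus the fluctuations are asymptotically never smaller than those predicted in [1].

### *3.3. Independence of the patch potential*

Let $Z=(Z_1,\ldots,Z_n)$, where each $Z_i$ is either $X_{h_i}$ with $h_i$ bounded, or $Y_{h_i}$ with $h_i\in C_c^\infty(C)$. We claim that, uniformly for ${\bf x}_j/L$ in a compact subset of $C$,

$$\begin{aligned}\langle|\delta_j^0Z_i|^2+|\delta_j^1Z_i|^2\rangle&=O(\ell^{-2}),\\ \big\langle\,|\delta_j^1Z_i-\delta_j^0Z_i-e\,\ell^{-1}G_0h_i({\bf x}_j/L)|\,\big\rangle&=o(\ell^{-1}).\end{aligned}\tag{3.20}$$

For $X_h$ this is immediate, because $X_h=\ell^{-1}\int\rho({\bf x})\,G_0h({\bf x}/L)\,d{\bf x}$ and $G_0h$ is Lipschitz.

For $Y_h=\sum_ka'_kY_k$, the term $k=j$ contributes $O(\ell^{-1}L^{-2})$ in quadratic mean. For $k\ne j$, replacing $\omega_j$ by $\chi$ changes only the denominator of $Y_k$. By (3.14), the change of $Y_k$ is

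$$Y_k\Big[\big(q(\chi)-q(\omega_j)\big)\big(q(\omega_k)-\bar q_k\big)G_{jk}+O(r_{jk}^{1-d})\Big],\tag{3.21}$$

where $\bar q_k$ is the conditional average charge of cell $k$. We have $\sum_k|a'_k|G_{jk}=O(\ell^{-1})$, which gives the first line of (3.20). Since $\sum_k|a_k'|r_{jk}^{1-d}=O(\ell^{-1}L^{-1})$, we also obtain

$$\delta^1_jY_h-\delta_j^0Y_h=e\sum_{k\ne j}a'_kG_{jk}W_k+o(\ell^{-1}),\qquad W_k=Y_k\big(q(\omega_k)-\bar q_k\big).$$

By (3.13), the conditional average of $W_k$, given everything outside cell $k$, is exactly 1. For $l\ne k$, emptying cell $k$ changes $W_l$ by at most $c|Y_l|G_{kl}$. After this operation $W_l$ no longer depends on $\omega_k$, so it is uncorrelated with $W_k-1$. Hence $|{\rm Cov}(W_k,W_l)|\le c(1+r_{kl})^{2-d}$ for all $k,l$.

The Cauchy–Schwarz inequality gives $\sum_{l\neq j}|a'_l|G_{jl}(1+r_{kl})^{2-d}\le c\,\ell^{-1}L^{-1}$. The variance of $\sum_ka'_kG_{jk}W_k$ is therefore $O(\ell^{-2}L^{-1})$. Its average is a Riemann sum for $\ell^{-1}G_0h({\bf x}_j/L)$. This proves (3.20).

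Let $f$ have bounded first and second derivatives. We apply (3.13) to $f(Z)$, expand to second order and use (3.20), together with $\sum|a_j|=O(\ell)$. The result is

$$\langle Y_\sigma f(Z)\rangle=\sum_i(\sigma,G_0h_i)\,\langle\partial_if(Z)\rangle+o(1).\tag{3.22}$$

Given $g_1,\ldots,g_n$, choose $\sigma_i$ such that $G_0\sigma_i$ is within $\delta$ of $G^*g_i$ in the energy norm. Put $Y=(Y_{\sigma_i})$ and $P=(X_{g_i}-Y_{\sigma_i})$. Let $t\in\mathbb R^n$ and $\sigma=\sum t_i\sigma_i$. Let $\phi$ be a function bounded by 1, together with its first two derivatives, and put $z(\tau)=\langle\exp({\rm i}\tau\,t\cdot Y)\,\phi(P)\rangle$. Since $(\sigma,G_0(g_i-\sigma_i))=O(\delta)$, equation (3.22) gives

$$z'(\tau)=-\tau(\sigma,G_0\sigma)\,z(\tau)+O(\delta)+o(1).$$

We integrate from 0 to 1, and let $\delta$ tend to zero slowly enough with $L$. Uniformly in $\phi$ and for bounded $t$,

$$\langle\exp({\rm i}\,t\cdot Y)\,\phi(P)\rangle=\exp\Big[-\tfrac12\sum_{i,k}t_it_k(g_i,G^*g_k)\Big]\langle\phi(P)\rangle+o(1).\tag{3.23}$$

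*Thus, in every admissible field, $(X_{g_i})=Y+P$, where $Y$ is asymptotically Gaussian with covariance $G^*$ and asymptotically independent of $P$.* By (3.17), the variance of the patch potential $P_i$ is $D(\xi,g_i)+o(1)$.

### *3.4. Generic applied fields*

Put $m(\xi,g)=\int g({\bf r})\langle\Psi(L{\bf r})\rangle\,d{\bf r}$. Differentiating the Boltzmann weight and using (3.5) and (3.7), we find

$$\frac d{d\tau}m(\xi+\tau g,g)=-D(\xi+\tau g,g),\qquad|m(\xi,g)|\le K\|g\|_1.\tag{3.24}$$

So $D$ is the derivative of a bounded function, and it is almost non-negative by (3.19). If $\xi+\tau g$ is admissible for $|\tau|\le V$, it follows that

$$\frac1{2V}\int_{-V}^V|D(\xi+\tau g,g)|\,d\tau\le\frac{K\|g\|_1}V+2\epsilon_L\|g\|_2^2.\tag{3.25}$$

To treat all $g$ at once, we use a random field. Let $O\subset B$ be open. Let $w$ be the restriction to $O$ of the centred stationary Gaussian field with covariance $(1-\Delta)^{-d}$, which is continuous. We take

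$$\xi=\xi_0+Vw,\qquad\|\xi_0\|_\infty\le L^\gamma,\qquad V\to\infty,\qquad V\le L^{\gamma/2},$$

where $\xi_0$ is any given field. The field $w$ is frozen, and $\mathbb E$ denotes the average over it.

By Fernique's theorem [20], the event $\|Vw\|_\infty>L^\gamma$ has probability at most $c\exp(-L^\gamma/c)$. Since $|\Phi_{\rm c}|\le cL^2$, the quantities averaged below are bounded by polynomials in $L$ and $\|w\|_\infty$. This event therefore contributes less than any power of $1/L$.

For $g\in C_c^\infty(O)$, the Gaussian variable $N_g=(w,(1-\Delta)^dg)$ satisfies $\mathbb E[wN_g]=g$. Gaussian integration by parts in (3.24) gives

$$\mathbb E\,D(\xi,g)=-V^{-1}\,\mathbb E\,[N_g\,m(\xi,g)]=O(1/V).\tag{3.26}$$

The same bound holds when $\xi_0$ is shifted by $tg/\ell$, with $0\le t\le1$. Now define

$$\begin{aligned}J(g)&=\ln\langle\exp(\langle X_g\rangle-X_g)\rangle-\tfrac12(g,G^*g)+\tfrac12\epsilon_L\|g\|_2^2\\&=\int_0^1(1-t)\big[D(\xi+tg/\ell,g)+\epsilon_L\|g\|_2^2\big]\,dt,\end{aligned}\tag{3.27}$$

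where the second line is Taylor's formula. When $\|Vw\|_\infty\le L^\gamma$, inequality (3.19) shows that $J$ is non-negative and convex on any fixed ball of $L^\infty(B)$, with $J(0)=0$. By (3.26), $\mathbb E|J(g)|\to0$, uniformly on bounded subsets of $C_c^\infty(O)$.

Convexity makes this convergence uniform over the positions of outside charges. Let $\Omega$ be a compact subset of $O\setminus\bar C$. Let $k\ge0$ be a smooth radial function of unit integral, supported within a radius $\delta_0<\frac14{\rm dist}(\Omega,\bar C\cup\partial O)$, and write $k_{\bf r}=k(\cdot-{\bf r})$. Let $\Omega'$ be the $\delta_0$-neighbourhood of $\Omega$. Let $\mathcal G_W$ be the set of functions $k*u$ with $u$ supported in $\Omega'$ and $|u|\le W$.

Every $g\in\mathcal G_W$ is the average over ${\bf r}\in\Omega'$ of $|\Omega'|u({\bf r})k_{\bf r}$. Therefore

$$\sup_{\mathcal G_W}J\le\frac1{|\Omega'|}\int_{\Omega'}\big[J(W|\Omega'|k_{\bf r})+J(-W|\Omega'|k_{\bf r})\big]\,d{\bf r},$$

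and the right-hand side tends to zero in mean. Moreover, $2J(g+g')\le J(2g)+J(2g')$.

*Thus, for every $W$ and every $g'\in C_c^\infty(O)$, the following convergence holds in probability with respect to the applied field:*

$$\sup_{h\in\mathcal G_W+[-1,1]g'}\Big|\ln\langle\exp(-X_h)\rangle+\langle X_h\rangle-\tfrac12(h,G^*h)\Big|\to0.\tag{3.28}$$

This is the Gaussian formula on which [1] rests. From now on, the field is random as above and $o(1)$ is meant in probability, except in (3.33).

### *3.5. Partition function and statistical averages*

Let $S$ consist of point charges $\ell q_i$ at positions $L{\bf r}_i$, with ${\bf r}_i\in\Omega$ and $\sum|q_i|$ bounded. Their number is arbitrary. The factor $\ell$ keeps the image energies of order $k_BT$. Equivalently, one may keep $S$ and the geometry fixed, while the molecular sizes and charges shrink as $1/L$ and $1/\ell$. Here $O$ can be any neighbourhood of $\Omega$, so the sources of the random field can all lie outside the body.

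Let $H_S$ be the energy of $S$ in the applied field when the body is absent. It may include any short-range forces which make the partition function finite. Since $\Phi_{\rm c}$ is harmonic outside the body, the coupling between $S$ and the body is exactly $X_g$, with $g=\sum_iq_i\,k*k_{{\bf r}_i}$. This function belongs to $\mathcal G_W$ for a fixed $W$. Since $G^*$ is harmonic too, (3.28) shows that integrating over the molecules replaces $H_S$ by $H_{\rm eff}+o(1)$, uniformly over the configurations of $S$, where

$$H_{\rm eff}=H_S+\sum_i\ell q_i\langle\Phi_{\rm c}(L{\bf r}_i)\rangle-\frac12\sum_{i,j}q_iq_jG^*({\bf r}_i,{\bf r}_j).\tag{3.29}$$

This is the ideal conductor Hamiltonian, in the static potential which the body creates when $S$ is absent. That potential is the macroscopic one up to a bounded term, by (3.7). It is taken to be zero in [1], but it must be kept in general, as section 2 shows when $s$ is fixed.

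Let $Z_{\rm tot}$, $Z_0$ and $Z^*$ be the partition functions of the whole system, of the body alone and of $H_{\rm eff}$. Then

$$Z_{\rm tot}=Z^*Z_0\,(1+o(1)),\qquad\langle\mathcal A\rangle_{\rm tot}=\langle\mathcal A\rangle_{\rm eff}\,(1+o(1)),\tag{3.30}$$

uniformly over all non-negative observables $\mathcal A$ of $S$. In particular, the ratio of each particle correlation function of $S$ to its ideal conductor value tends uniformly to 1.

### *3.6. Electric potential and charge correlations*

Take $O=B$, and fix the configuration of $S$. Subtracting (3.28) at $h=g$ from (3.28) at $h=g+tg'$ gives the conditional average

$$\ln\langle\exp(-tX_{g'})\rangle_S=-t\big[\langle X_{g'}\rangle-(g,G^*g')\big]+\tfrac12t^2(g',G^*g')+o(1),\tag{3.31}$$

uniformly in that configuration. The term $-(g,G^*g')$ is the image potential of $S$. Once this term and the static potential are removed, what remains is asymptotically Gaussian and independent of $S$. The moments converge too, because the Laplace transforms do.

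Let $\varphi$ be the total potential in the presence of $S$, multiplied by $\ell$, and let $\varphi_{\rm id}=\sum_iq_iG_{\rm D}(\cdot,{\bf r}_i)$. After integration against smooth test functions, inside or outside the body, the truncated correlations obey

$$\langle\varphi({\bf r})\varphi({\bf r}')\rangle^{\rm T}_{\rm tot}=\langle\varphi_{\rm id}({\bf r})\varphi_{\rm id}({\bf r}')\rangle^{\rm T}_{\rm eff}+G^*({\bf r},{\bf r}')+o(1).\tag{3.32}$$

This is equation (3.18) of [1].

For the charge of the body alone, take $g'=-\Delta h/\mu_d$ with $h\in C_c^\infty(B)$. Then $\ell^{-1}\int\rho({\bf x})h({\bf x}/L)\,d{\bf x}$, once centred, is asymptotically Gaussian with variance $\mu_d^{-1}\int|\nabla h^C|^2$. Here $h^C$ equals $h$ on $C$, is harmonic outside and vanishes at infinity. When $h$ is supported in $C$, this is the Stillinger–Lovett sum rule.

For the total charge $Q$, one generic parameter is enough. In (3.25), let $g$ be a charged shell whose potential equals 1 near $\bar C$. Then $\tau$ is a bias voltage, $X_g=Q/\ell$, and $(g,G^*g)$ is the capacitance ${\rm Cap}(C)$. Hence

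$$\frac1{2V}\int_{-V}^V\big|L^{2-d}\,{\rm Var}_\tau\,Q-{\rm Cap}(C)\big|\,d\tau\le c\,(V^{-1}+\epsilon_L).\tag{3.33}$$

Thus, for most voltages, the variance of the charge is $k_BT$ times the capacitance. Jancovici [21] derived this law by assuming macroscopic electrostatics, and he attributes the conjecture on its order of magnitude to [4].

### *3.7. The stress tensor and the forces*

The derivatives of $k*k_{\bf r}$, for ${\bf r}\in\Omega$, also belong to a class $\mathcal G_W$. Therefore (3.31) applies to the electric field at all points of $\Omega$ simultaneously. For a given configuration of $S$, the average force on each particle is the one derived from (3.29), up to $o(1/L)$. The forces ${\bf F}_i$ fluctuate around their averages in an asymptotically Gaussian way, with

$$L^2\langle F_{i\mu}F_{j\nu}\rangle_S^{\rm T}=q_iq_j\,\partial_\mu\partial'_\nu G^*({\bf r}_i,{\bf r}_j)+o(1),\tag{3.34}$$

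where $\partial$ and $\partial'$ act on the first and second arguments. This gives the law of the force fluctuations mentioned at the end of [1].

In the same way, the fluctuations of the body contribute

$$L^{-d}\mu_d^{-1}\big(\partial_\mu\partial'_\nu-\tfrac12\delta_{\mu\nu}\,\partial\cdot\partial'\big)G^*({\bf r},{\bf r}')\big|_{{\bf r}'={\bf r}}+o(L^{-d})$$

to the Maxwell stress tensor. The leading term is the divergence-free tensor found in [1]. When $C$ has several components, its flux around one of them depends only on the geometry. It is the classical Casimir force, which was obtained for slabs from Mayer expansions in [22].

## 4. Conclusion

For classical hard-core ionic matter in $d\ge3$, the two assumptions behind the ideal conductor limit can be replaced by proofs. Macroscopic electrostatics holds up to potentials of order $k_BT/e$, and the universal Gaussian field is always present as an independent part of the potential. The only possible obstruction is a fluctuating patch potential. It can occur, as in section 2, but it disappears for most weak applied fields. The system $S$ then sees an ideal conductor and a static potential.

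The argument does not say which fields are exceptional for a given material, and we have not estimated the rate at which $\epsilon_L$ vanishes. We have treated a grounded body with mobile charges of both signs, and a system $S$ at a macroscopic distance from it. Insulated bodies, quantum matter and two dimensions are not covered.
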